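\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Weak hypercyclicity of coanalytic Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all $1$-weakly hypercyclic coanalytic Toeplitz operators on the Hardy space,
which solves a problem of N.~Feldman. In the only case not covered by the Godefroy--Shapiro
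theorem, when $|g|>1$ in the disc, the operator $T_g^*$ is $1$-weakly hypercyclic if and only if
$\log(|g|-1)$ does not belong to weak $L^1$. For symbols with piecewise monotone modulus we
also characterize weak hypercyclicity, by the divergence of a series indexed by a tower of exponentials.
\end{abstract}

\maketitle
\sloppy

\section{Introduction and main results}

Adjoints of multiplication operators are a basic testing ground for linear dynamics, since
questions about their orbits turn into questions of function theory. Let $\D$ be the unit disc,
$\T$ the unit circle with normalized Lebesgue measure $m$, and $P_+$ the orthogonal projection
of $L^2(\T)$ onto the Hardy space $H^2$. For $g\in H^\infty$, the adjoint of multiplication by $g$
on $H^2$ is the {\it coanalytic Toeplitz operator} $T_g^*f=P_+(\bar gf)$.

An operator $T$ on a complex Hilbert space $H$ is {\it hypercyclic} if some orbit
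$\{T^jx: j\ge0\}$ is dense, and {\it weakly hypercyclic} if some orbit is weakly dense. K.~Chan and
R.~Sanders \cite{cs} discovered that these properties differ. Following N.~Feldman \cite{fe}, we call
$T$ {\it $n$-weakly hypercyclic} if it has an orbit whose image under every continuous linear
surjection $H\to\C^n$ is dense. For $n=1$ this means that $\{\la T^jx,f\ra: j\ge0\}$ is dense in $\C$
for every $f\ne0$.

G.~Godefroy and J.~Shapiro \cite{gs} proved that, for nonconstant $g$, the operator $T_g^*$ is
hypercyclic exactly when $g(\D)$ meets $\T$. Feldman \cite{fe} asked for a characterization of the
$1$-weakly hypercyclic coanalytic Toeplitz operators (see also \cite[Section 1]{sh}).
Scalar operators and contractions are not $1$-weakly hypercyclic, so the question concerns the case
\begin{equation}\label{exp}
g\in H^\infty \text{ is nonconstant and } |g(z)|>1 \text{ for all } z\in\D .
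\end{equation}
Here the norms do not decrease along any orbit. The best published results known to us are due to
S.~Shkarin \cite{sh}. He showed that $T_g^*$ is weakly hypercyclic if $|g|=1$ on a subset of $\T$
of positive measure, and that it is not $1$-weakly hypercyclic if $\log(|g|-1)\in L^1(\T)$.
\medskip

In this paper we solve Feldman's problem. The answer depends on how closely the boundary values
of $g$ approach the unit circle. Put
$$
v=\log|g|,\qquad E_t=\{\zeta\in\T: v(\zeta)\le e^{-t}\},\qquad \delta(t)=m(E_t).
$$

\begin{theorem}\label{main1}
Let $g$ satisfy \eqref{exp}. Then $T_g^*$ is $1$-weakly hypercyclic if and only if $g$ satisfies
the Logarithmic Contact Condition\textup:
\medskip

{\bf (LCC)} \quad $\displaystyle\limsup_{t\to\infty}\,t\,\delta(t)=\infty$.
\end{theorem}

Since $v$ is comparable to $|g|-1$, condition (LCC) says that $\log(|g|-1)$ is not in the weak
space $L^{1,\infty}(\T)$. No regularity of $g$ is assumed.

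For two or more functionals the threshold is quite different. We say that $|g|$ is
{\it piecewise monotone} if $\T$ splits into finitely many arcs on each of which $|g|$ agrees a.e.\
with a monotone function. Let $\tau_0=1$ and $\tau_{j+1}=e^{\tau_j}$.

\begin{theorem}\label{main2}
Let $g$ satisfy \eqref{exp} and let $|g|$ be piecewise monotone. Then $T_g^*$ is weakly hypercyclic
if and only if it is $2$-weakly hypercyclic, and this happens if and only if $g$ satisfies the
Tower Contact Condition\textup:
\medskip

{\bf (TCC)} \quad $\displaystyle\sum_{j\ge0}\ \sup_{\tau_j\le t\le\tau_{j+1}}\delta(t)\log t=\infty$.
\end{theorem}

Piecewise monotonicity is used in both directions of the proof. We do not obtain a description of
weak hypercyclicity for arbitrary symbols.
\medskip

To construct orbits, we start from complete families of eigenvectors of $T_g^*$ and replace them by
nearby vectors whose orbits stay small for a long time. This reduces the sufficiency of (LCC) to the
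following statement about polynomials, which is the main new ingredient. The power bound for $L$
in it is what makes Theorem \ref{main1} sharp.

\begin{proposition}\label{key}
For every nonempty open set $V\subset\C$ there is $\kappa>0$ with the following property. For each
$M\ge2$ there exist an integer $L\le M^\kappa$ and a polynomial $Q$ with
$$
\deg Q<L,\qquad Q(0)=1,\qquad \max_j|\widehat Q(j)|\le L,
$$
such that, for every polynomial $F$ with $|F(0)|\ge2$ and $\|F\|_{H^2}\le M$, at least one of the first
$L$ Taylor coefficients of $QF$ belongs to $V$.
\end{proposition}

Several of our tools are borrowed. Vectors $P_+\phi$ with $\phi$ carried by the contact set,
Ball's plank theorem, and category arguments for weak density all appear in \cite{sh}. Sparse sums
of backward orbits, as in Subsection \ref{s:last}, go back to \cite{cs,sh0}. Lemma \ref{approx} is a
version of the Carleman--Goluzin--Krylov formula, and the argument in Subsection \ref{s:nec1} is of
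Khinchin--Ostrowski type (see \cite{hj}). The quadratic phase in Lemma \ref{spread} is classical in
the theory of flat polynomials, and the Wronskian in Lemma \ref{nets} is used as in value
distribution theory.

Section 2 contains examples. The necessity of (LCC) and (TCC) is proved in Section \ref{nec}.
Proposition \ref{key} and the sufficiency are proved in Section \ref{suff}.

\section{Examples}

Every bounded nonconstant $v\ge0$ on $\T$ gives an outer function $g=\exp(v+i\tilde v)$ satisfying
\eqref{exp}. In the first two examples $v(e^{i\theta})$ is even, positive for $\theta\ne0$ and
nondecreasing in $|\theta|$, and we specify it only near $\theta=0$.

\begin{example}
Let $v(e^{i\theta})=\exp(-|\theta|^{-\beta})$, $\beta>0$. One can take $g\in C^\infty(\overline\D)$.
Here $\delta(t)=t^{-1/\beta}/\pi$ for large $t$, so $T_g^*$ is $1$-weakly hypercyclic exactly when
$\beta>1$, and it is never $2$-weakly hypercyclic. The case $\beta=1$ shows that the necessary
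condition $\log(|g|-1)\notin L^1$ from \cite{sh} is not sufficient.
\end{example}

\begin{example}
If $v(e^{i\theta})=\exp(-e^{1/|\theta|})$, then $\delta(t)\log t=1/\pi$ for large $t$. Thus $T_g^*$ is
weakly hypercyclic, although there is only one point of contact. More generally, choose $v$ so that
$\delta(t)=(j^\beta\log t)^{-1}$ for $\tau_j<t\le\tau_{j+1}$ and large $j$, where $\beta\ge0$. Then
$T_g^*$ is weakly hypercyclic exactly when $\beta\le1$. If $\delta(t)\log t=1/\log\log\cdots\log t$,
with any fixed number of logarithms, then it is not weakly hypercyclic.
\end{example}

\begin{example}
Let $G\subset\C\setminus\overline\D$ be a bounded Jordan domain with $C^2$ boundary. Multiplication
by the independent variable on $H^2(G)$ is unitarily equivalent to multiplication by a conformal map
$g:\D\to G$ on $H^2$, and harmonic measure on $\partial G$ is comparable to length. Hence its adjoint
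is $1$-weakly hypercyclic if and only if
$$
\limsup_{\eps\to0}\ \log\frac1\eps\cdot{\rm length}\,\{w\in\partial G: |w|\le1+\eps\}=\infty .
$$
\end{example}

\section{Necessary conditions}\label{nec}

From now on $g$ satisfies \eqref{exp}, $T=T_g^*$ and $u=1/g$. The letters $C,c$ denote positive
constants which may depend on $g$. We have $\|T^{-1}\|\le1$ and $T^nP_+\phi=P_+(\bar g^n\phi)$ for
$n\in\mathbb Z$ and $\phi\in L^2$. Let $\omega(z,E)$ be the harmonic measure of $E\subset\T$ at
$z\in\D$. Harnack's inequality and the formula for the Poisson kernel give
\begin{equation}\label{harn}
|u(z)|\le e^{-c(1-|z|)},\qquad \omega(z,E)\le C\,\frac{1-|z|}{\dist(z,E)} .
\end{equation}
By Littlewood's subordination principle \cite{du}, composition with $u$ is bounded on $H^2$.
Passing to the adjoint, we get
\begin{equation}\label{bessel}
\sum_{n\ge0}|\la\phi,u^n\ra|^2\le C\|\phi\|_2^2,\qquad \phi\in L^2 .
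\end{equation}
We also need the complex plank theorem.

\begin{theorem*}[K. Ball \cite{ball}]
If vectors $x_n$ in a complex Hilbert space satisfy $\sum_n\|x_n\|^{-2}<\infty$, then there is a
vector $f$ such that $|\la x_n,f\ra|\ge1$ for all $n$.
\end{theorem*}

\subsection{Necessity of (LCC)}\label{s:nec1}
Suppose that $t\delta(t)$ is bounded for $t>0$ and that $x$ is a $1$-weakly hypercyclic vector.
By Ball's theorem, $\|T^nx\|\le n$ for infinitely many $n$. For such $n$ put $t=\frac12\log n$, and let
$b_n$ be an outer function of modulus $n^{-2}$ on $E_t$ and $1$ elsewhere on $\T$. Then
$|b_n(0)|=e^{-4t\delta(t)}\ge c$ and
$$
\|T_{b_n}^*x\|\le\|b_nu^n\|_\infty\|T^nx\|\le n\max(n^{-2},e^{-\sqrt n})\to0 .
$$
A subsequence of $(b_n)$ converges weakly to some $b\ne0$. For each $j$ we have
$\la T^jx,b_n\ra=\la T_{b_n}^*x,g^j\ra\to0$. So $b$ is orthogonal to the orbit of $x$, a contradiction. \qed

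\subsection{Necessity of (TCC)}
Let $|g|$ be piecewise monotone. Ignoring null sets, we regard each $E_t$ as a union of a bounded
number of arcs. Assume that (TCC) fails and let $x\ne0$. We will find $f\ne0$ such that
\begin{equation}\label{few}
\sum_{n:\ |\la T^nx,f\ra|\ge1}\|T^nx\|^{-2}<\infty .
\end{equation}
This is enough. Indeed, apply Ball's theorem in $f^\perp$ to the projections of those $T^nx$, with $n$
large, for which $1\le|\la T^nx,f\ra|\le2$. We get a nonzero $f'\perp f$ such that only finitely many
points $(\la T^nx,f\ra,\la T^nx,f'\ra)$ lie in the open set $\{1<|\zeta_1|<2,\ |\zeta_2|<1\}$.
Thus $x$ is not a $2$-weakly hypercyclic vector.

Since $\delta(t)\to0$, we have $|u|<1$ a.e. From $\|x\|^2=\la T^nx,u^nx\ra$ it follows that the
nondecreasing sequence $\|T^nx\|$ tends to infinity. Consider the finite intervals of integers
$$
J_k=\{n\ge0: e^{2k}\le\|T^nx\|<e^{2k+2}\},\qquad k\ge1 .
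$$
Call $k$ {\it long} if $\#J_k\ge N_k:=\lceil e^{2k}\rceil$. The other intervals contribute a finite
amount to \eqref{few}. For long $k$ put $m_k=\max J_k$ and $y_k=T^{m_k}x$.

Let $k_j$ be the largest long index in $[\tau_j,\tau_{j+1})$, if there is one, and let $G_j$ be the
$k_j^{-1/4}$-neighbourhood of $E_{k_j}$ in $\T$. Then $m(G_j)\le\delta(k_j)+Ck_j^{-1/4}$, so
$\sum_jm(G_j)\log k_j<\infty$. Hence there is an outer function $f$ with
$\log|f|=-6\sum_j(\log k_j)\one_{G_j}$ on $\T$.

Fix a large $j$ and a long $k\in[\tau_j,\tau_{j+1})$. Write $\ell=k_j$, so that $k\le\ell\le e^k$, and
put $F=fu^{N_k}$. We claim that
\begin{equation}\label{claim}
\|T_F^*y_k\|\le Ck^{-3/2}e^{2k}.
\end{equation}
If $k=\ell$, this follows from $\|F\|_\infty\le\max(k^{-6},\exp(-e^k))$. Let $k<\ell$, and let $b$ be
an outer function of modulus $e^{-3\ell}$ on $E_\ell$ and $1$ elsewhere. Since $m_\ell-m_k\ge N_\ell$,
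\begin{equation}\label{ann}
\|T_b^*y_k\|\le\|bu^{N_\ell}\|_\infty\|y_\ell\|\le\max(e^{-3\ell},\exp(-e^\ell))\,e^{2\ell+2}\le1 .
\end{equation}
We now divide $F$ by $b$ with a small remainder. Put $\rho=\ell^{-3/2}$ and
$$
X=\{|z|\le1-2\rho\}\cup\{z\in\D:\dist(z,E_\ell)\le\ell^{-1/3}\}.
$$
On $\D\setminus X$ we have $\omega(z,E_\ell)\le C\ell^{-7/6}$ by \eqref{harn}, so $|b(z)|\ge1/2$.
On the other hand, $|F(z)|\le\ell^{-3}$ if $z\in\D$ and $\dist(z,X)\le\rho$. Indeed, either
$|z|\le1-\rho$, and then $|u(z)|^{N_k}\le e^{-c\sqrt\ell}$ because $N_k\ge\ell^2$; or
$\dist(z,E_\ell)\le2\ell^{-1/3}$, and then $\omega(z,G_j)\ge1/2$ by \eqref{harn}.

Take a smooth function $0\le\eta\le1$ which equals $1$ near $X$, vanishes where $\dist(z,X)\ge\rho$, and
satisfies $|\nabla\eta|\le C/\rho$. The Cauchy transform gives a solution of
$\bar\partial\sigma=F\bar\partial\eta/b$ in $\D$ with $\|\sigma\|_\infty\le C\ell^{-3/2}$. The function
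$H=(1-\eta)F/b+\sigma$ is analytic, $\|H\|_\infty\le C$, and
$\|F-bH\|_\infty=\|\eta F-b\sigma\|_\infty\le C\ell^{-3/2}$. Together with \eqref{ann}, this proves \eqref{claim}.

Finally, $\la T^{m_k-N_k-i}x,f\ra=\la T_F^*y_k,u^i\ra$ for $i\ge0$. By \eqref{bessel} and \eqref{claim},
there are at most $N_k+Ck^{-3}e^{4k}$ indices $n\in J_k$ with $|\la T^nx,f\ra|\ge1$. Each of them
contributes at most $e^{-4k}$ to the sum, and \eqref{few} follows. \qed

\section{Sufficient conditions}\label{suff}

\subsection{Approximation of eigenvectors}
The Cauchy kernels $k_z(\zeta)=(1-\bar z\zeta)^{-1}$ satisfy $T_\psi^*k_z=\overline{\psi(z)}k_z$ for
$\psi\in H^\infty$. Their backward orbits under $T$ decay exponentially, but their forward orbits
grow exponentially. The next lemma postpones the growth and keeps enough of the decay.

\begin{lemma}\label{approx}
Let $t>0$, $a,b\ge0$, and let $h=0$ or $3\le h\le t/2$. Let $y=\int k_z\,d\mu(z)$, where $\mu$ is a
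complex measure on $\{|z|\le1-\rho\}$, $\rho>0$. Put $B=\|\mu\|/\rho$ and $N=\lfloor e^{t-h}\rfloor$.
Assume that
\begin{equation}\label{bal}
b\,\omega(z,E_t)\ge a\,\omega(z,\T\setminus E_t)+3h\,\omega(z,E_{t-2h}\setminus E_t),
\qquad z\in{\rm supp}\,\mu .
\end{equation}
Then there is $w\in H^2$ such that
\begin{enumerate}
\item[(i)] $\|w-y\|\le Be^{-a}$\textup;
\item[(ii)] $\|T^{-n}w\|\le B(e^{-3h}+e^{-c\rho N})$ for $n\ge N$\textup;
\item[(iii)] $\sum_{0\le n\le e^t}|\la T^nw,f\ra|^2\le(CBe^b\|f\|)^2$ for $f\in H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be an outer function with
$\log|\psi|=b\one_{E_t}-a\one_{\T\setminus E_t}-3h\one_{E_{t-2h}\setminus E_t}$.
By \eqref{bal}, $|\psi|\ge1$ on the support of $\mu$. Put
\begin{equation}\label{form}
y_\psi=\int\frac{k_z}{\overline{\psi(z)}}\,d\mu(z),\qquad \phi=\one_{E_t}\bar\psi y_\psi,\qquad w=P_+\phi .
\end{equation}
Then $\|y_\psi\|_\infty\le B$ and $y=P_+(\bar\psi y_\psi)$, whence
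$$
\|T^{-n}(y-w)\|\le B\|u^n\psi\|_{L^\infty(\T\setminus E_t)},\qquad n\ge0 .
$$
For $n=0$ this is (i). Outside $E_{t-2h}$ we have $|u|^N\le\exp(-e^h/2)\le e^{-3h}$. Also
$\|T^{-n}y\|\le Be^{-c\rho n}$ by \eqref{harn}. This gives (ii). With $n_0=\lfloor e^t\rfloor$ we have
$\la T^nw,f\ra=\la\phi\bar g^{n_0}\bar f,u^{n_0-n}\ra$ and $|g|^{n_0}\le e$ on $E_t$. So (iii) follows
from \eqref{bessel}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We first build one polynomial $D$, with no control of its size, which gains a fixed factor in a suitable
inequality. The power bound then comes from multiplying the polynomials $D(z^{q^k})$.

In this subsection $C$ is an absolute constant and $|F|_r$ is the $\ell^r$ norm of the sequence of
Fourier coefficients of $F$. Let $\mathcal P_n$ be the set of polynomials $p$ with $\deg p<n$ and
$\|p\|_{L^4(\T)}\le1$. The open set $V$ is fixed.

\begin{lemma}\label{lac}
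For every $\Lambda\ge1$ there exist $n$ and a polynomial $D_0$ with $\deg D_0<n$, $D_0(0)=1$ and the
following property. If $F$ is a polynomial, $|F(0)|\ge1$, and the first $n$ coefficients of $D_0F$ avoid
$V$, then $|\la F,p\ra|\ge\max(\Lambda,|F(0)|)$ for some $p\in\mathcal P_n$.
\end{lemma}

\begin{proof}
Let $V$ contain the disc with centre $\zeta$ and radius $2r$. Choose $\gamma_1,\dots,\gamma_\nu$ so that
for each $\xi$ with $1\le|\xi|\le\Lambda$ we have $|\gamma_i\xi-\zeta|<r$ for some $i$. Extend
$(\gamma_i)_{i\ge1}$ periodically. Put $\gamma_0=1$, $\Gamma=\max|\gamma_i|$, $n_0=0$, and $n_i=3^i$ for
$i\ge1$. For a large $l$ let $D_0=\sum_{i=0}^l\gamma_iz^{n_i}$ and $n=n_l+1$.

If $|F(0)|\ge\Lambda$, take $p=1$. Otherwise write, for $1\le j\le l$,
$$
\widehat{D_0F}(n_j)=\gamma_jF(0)+e_j,\qquad e_j=\la F,p_j\ra,\qquad
p_j=\sum_{i<j}\bar\gamma_iz^{n_j-n_i}.
$$
By assumption, $|e_j|\ge r$ for all $j\le l$ in some residue class modulo $\nu$. Hence
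$S:=\sum_{j=1}^l|e_j|^2/j\ge r^2\nu^{-1}\log(l/\nu)$.

The Littlewood--Paley inequality \cite[Chapter XV]{zy} implies that
$\|\sum f_j\|_{L^4}^2\le C\sum\|f_j\|_{L^4}^2$ whenever $f_j$ has spectrum in $(3^{j-1},3^j]$.
Since $|p_j|=|\sum_{i<j}\gamma_iz^{n_i}|$ on $\T$, it gives $\|p_j\|_{L^4}^2\le C\Gamma^2j$. Applied to
$p_*=\sum_je_jp_j/j$, it then gives $\|p_*\|_{L^4}\le C\Gamma\sqrt S$. As $\la F,p_*\ra=S$, the polynomial
$p=p_*/\|p_*\|_{L^4}$ satisfies $\la F,p\ra\ge\sqrt S/(C\Gamma)$. This exceeds $\Lambda$ for large $l$,
independently of $F$.
\end{proof}

\begin{lemma}\label{spread}
There is an absolute constant $C_0\ge1$ with the following property. For every $K\ge1$ and every
polynomial $D_0$ with $\deg D_0<n$ there is a polynomial $D\equiv D_0\pmod{z^n}$, without zeros on $\T$,
such that
\begin{equation}\label{flat}
|p/\overline D|_1\le C_0K,\qquad |p/\overline D|_4\le C_0K^{-1/2}\|D\|_\infty^{-3/2},
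\qquad p\in\mathcal P_n .
\end{equation}
\end{lemma}

\begin{proof}
For a large $\lambda$ let $\chi(e^{i\theta})=e^{i\lambda\theta^2}$, $|\theta|\le\pi$. This is a
unimodular Lipschitz function on $\T$. The Cauchy--Schwarz inequality gives
$|G|_1\le C(R^{1/2}\|G\|_2+R^{-1/2}\|G'\|_2)$ for Lipschitz $G$ and $R\ge1$. Hence, for $\lambda\ge n$,
$p\in\mathcal P_n$ and $k\ge1$,
\begin{equation}\label{l1}
|p\chi|_1\le C\sqrt\lambda,\qquad |\chi^k|_1\le C\sqrt{k\lambda}.
\end{equation}
The phase $\lambda\theta^2-j\theta$ has derivative $2\lambda(\theta-\theta_j)$, where
$\theta_j=j/(2\lambda)$. Write $p(e^{i\theta})=p(e^{i\theta_j})+(\theta-\theta_j)r_j(\theta)$. The
functions $r_j$ and $r_j'$ are bounded by a constant $C(n)$. We estimate the contribution of the first term
by the Fresnel integral and integrate the second by parts. This gives
$$
|\widehat{p\chi}(j)|\le C\lambda^{-1/2}|p(e^{i\theta_j})|+C(n)\lambda^{-1}.
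$$
For $|j|>4\pi\lambda$, a direct integration by parts gives $|\widehat{p\chi}(j)|\le C(n)/|j|$. Comparing
a Riemann sum with the integral, we have $\sum_{|j|\le4\pi\lambda}|p(e^{i\theta_j})|^4\le C\lambda$ for
$\lambda\ge\lambda(n)$. Therefore, for large $\lambda$,
\begin{equation}\label{l4}
|p\chi|_4\le C\lambda^{-1/4},\qquad p\in\mathcal P_n .
\end{equation}

Let $A$ be large, $\lambda=K^2A^2$, and $G_J=D_0+Az^{J+n}\chi$ for $J\ge1$. Then
$$
p/\overline{G_J}=A^{-1}z^{J+n}\chi p\sum_{k\ge0}\big(-A^{-1}\overline{D_0}\,z^{J+n}\chi\big)^k .
$$
By \eqref{l1} and \eqref{l4}, the term with $k=0$ has norms $|\cdot|_1\le CK$ and
$|\cdot|_4\le CK^{-1/2}A^{-3/2}$. For $k\ge1$ the $k$th term has
$$
|\cdot|_1\le CK\sqrt{n(k+1)}\,(|D_0|_1/A)^k,\qquad |\cdot|_4\le|\cdot|_2\le A^{-1}(|D_0|_1/A)^k .
$$
So we can fix $A\ge2|D_0|_1$ such that $|p/\overline{G_J}|_1\le CK$ and
$|p/\overline{G_J}|_4\le CK^{-1/2}A^{-3/2}$ for all $p\in\mathcal P_n$ and all $J$.

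Let $\chi_J$ be the Fourier sum of $\chi$ of order $J$, and put $D=D_0+Az^{J+n}\chi_J$. This is a
polynomial congruent to $D_0$ modulo $z^n$. As $J\to\infty$ we have $|D-G_J|_1\to0$, while
$|1/G_J|_1\le CK$. By the Neumann series, $D$ is eventually invertible in the Wiener algebra and
$|1/D-1/G_J|_1\to0$. Since also $\|D\|_\infty\le2A$ for large $J$, we obtain \eqref{flat}.
\end{proof}

Put $\Phi(\xi)=\max(|\xi|-1,0)^{4/3}$. Note that $\Phi(\xi)\le|\xi|^2$, and that
$\Phi(\alpha\xi)\le\alpha\Phi(\xi)$ for $0\le\alpha\le1$.

\begin{lemma}\label{step}
There exist a polynomial $D$ with $D(0)=1$, a number $\eps\in(0,1)$ and an integer
$q\ge\max(2,\|D\|_\infty)$ such that
$$
\sum_{i\ge0}\Phi\big(\eps^{\lfloor i/q\rfloor}\widehat{DF}(i)\big)\ge
4\|D\|_\infty^2\sum_{j\ge0}\Phi\big(\eps^j\widehat F(j)\big)
$$
for every polynomial $F$ for which the first $q$ coefficients of $DF$ avoid $V$.
\end{lemma}

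\begin{proof}
Fix $K\ge1$ with $(4C_0)^{4/3}K^{-2/3}\le1/8$ and put $\Lambda=4C_0K$. Take $n$ and $D_0$ from Lemma
\ref{lac}, and then $D$ from Lemma \ref{spread}. Write $1/D=\sum_{k\in\mathbb Z}\beta_kz^k$ on $\T$.
Choose $\eps$ so small that the numbers $\alpha_j=2|1/D|_1\,\eps^{j/2}$ satisfy
$\sum_{j\ge1}\alpha_j\le1/(8\|D\|_\infty^2)$. In particular, $\alpha_j\le1$.

The Fourier coefficients of $1/D$ and of $p/\overline D$ decay exponentially, uniformly in
$p\in\mathcal P_n$. We may therefore choose $q\ge\max(2,n,\|D\|_\infty)$ so large that
$\sum_k|\beta_k|\eps^{-|k|/q}\le2|1/D|_1$, and that the bounds \eqref{flat} hold with $2C_0$ in place of
$C_0$ for the sequences $\big(\eps^{-i/q}\widehat{(p/\overline D)}(i)\big)_{i\ge0}$.

Let $\xi_i=\eps^{\lfloor i/q\rfloor}|\widehat{DF}(i)|$, $\xi_*=\max_i\xi_i$ and $\Psi=\sum_i\Phi(\xi_i)$.
For $j\ge1$, the inequality $i/q\le j/2+|j-i|/q$ gives
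$$
\eps^j|\widehat F(j)|\le\xi_*\sum_{i\ge0}|\beta_{j-i}|\,\eps^{j-i/q}\le\alpha_j\xi_* .
$$
Hence $\sum_{j\ge1}\Phi(\eps^j\widehat F(j))\le\Phi(\xi_*)\sum_{j\ge1}\alpha_j\le\Psi/(8\|D\|_\infty^2)$.

It remains to prove the same bound for $\Phi(F(0))$, and we may assume that $|F(0)|\ge1$. The first $n$
coefficients of $D_0F$ and $DF$ coincide, so Lemma \ref{lac} supplies a polynomial $p\in\mathcal P_n$.
Using $\xi_i\le1+\Phi(\xi_i)^{3/4}$ and H\"older's inequality, we get
$$
\frac{\Lambda+|F(0)|}2\le|\la F,p\ra|=|\la DF,p/\overline D\ra|
\le2C_0K+2C_0K^{-1/2}\|D\|_\infty^{-3/2}\Psi^{3/4}.
$$
Since $\Lambda/2=2C_0K$, the choice of $K$ yields $\Phi(F(0))\le|F(0)|^{4/3}\le\Psi/(8\|D\|_\infty^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $D,\eps,q$ from Lemma \ref{step}. Put $I=\lfloor\log_2M\rfloor+1$ and $L=q^I$. Then $L\le M^\kappa$
with $\kappa=2\log_2q$. Let $Q$ be the sum of the terms of degree less than $L$ in
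$\prod_{0\le i<I}D(z^{q^i})$. We have $Q(0)=1$ and $|\widehat Q(j)|\le\|D\|_\infty^I\le L$.

Suppose that $|F(0)|\ge2$ and that the first $L$ coefficients of $QF$ avoid $V$. For $0\le k\le I$ set
$$
F_k(z)=F(z)\prod_{0\le i<k}D(z^{q^i}),\qquad
\Psi_k=\sum_{j\ge0}\Phi\big(\eps^{\lfloor j/q^k\rfloor}\widehat{F_k}(j)\big).
$$
Let $k<I$. Since $D(0)=1$, the first $q^{k+1}$ coefficients of $F_{k+1}$ and $QF$ coincide, so they
avoid $V$. Splitting the indices into residue classes modulo $q^k$, we can write
$$
F_k(z)=\sum_{0\le r<q^k}z^rG_r(z^{q^k}),\qquad F_{k+1}(z)=\sum_{0\le r<q^k}z^r(DG_r)(z^{q^k})
$$
with polynomials $G_r$. Lemma \ref{step} applies to each $G_r$. Summing over $r$, we get
$\Psi_{k+1}\ge4\|D\|_\infty^2\Psi_k$. As $\Psi_0\ge\Phi(F(0))\ge1$, it follows that
$$
4^I\|D\|_\infty^{2I}\le\Psi_I\le\|F_I\|_2^2\le\|D\|_\infty^{2I}\|F\|_2^2 .
$$
Thus $\|F\|_2\ge2^I>M$.
\end{proof}

\subsection{Sufficiency of (LCC)}
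For an open disc $U$ of radius $2r\le2$ and for $R>0$, let $O(U,R)$ be the set of all $x\in H^2$ with
the following property: whenever $\|f\|\le R$ and $|\la x,f\ra|\ge3$, there is $n\ge0$ such that
$\la T^nx,f\ra\in U$. The complement of $O(U,R)$ is closed, because the ball $\{\|f\|\le R\}$ is weakly
sequentially compact. We will show that $O(U,R)$ is dense.

This implies the result. By the theorem of Godefroy and Shapiro, $T/|g(0)|$ is hypercyclic. Its
hypercyclic vectors form a residual set \cite[Chapter 1]{bm}, and they are cyclic for $T$. By Baire's
theorem there is a cyclic vector $x$ which lies in $O(U,R)$ for all rational discs $U$ and all integers
$R$. Given $f\ne0$, choose $j$ with $\la x,g^jf\ra=\la T^jx,f\ra\ne0$. Applying the definition of $O(U,R)$
to a large multiple of $g^jf$, we see that $\{\la T^{n+j}x,f\ra:n\ge0\}$ is dense in $\C$.
\medskip

The kernels $k_z$, $|z|\le1/2$, are complete in $H^2$. So it suffices to approximate a finite combination
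$y=\int k_z\,d\mu(z)$ of them by elements of $O(U,R)$. Put $\rho=1/2$ and $B=2\|\mu\|$. Let $V$ be the
disc of radius $r$ concentric with $U$, and take $\kappa$ from Proposition \ref{key}. Let $M_0=2+CBR$,
with $C$ from Lemma \ref{approx}(iii). Fix $a\ge1$, and then fix $K\ge3$ so large that
$K\ge\kappa(6a+\log M_0)$ and $2BRe^{-K}\le r$.

The function $t\delta(t)$ is upper semicontinuous and, by (LCC), unbounded. Taking its maxima over
growing intervals, we find a sequence of values $t\to\infty$ along which $t\delta(t)\to\infty$ and
$t'\delta(t')\le t\delta(t)$ for $0\le t'\le t$. For these $t$ put
$$
b=6a/\delta(t),\qquad h=K/\delta(t).
$$
Then $h\ge K$, $h/t\to0$, and
$$
h\big(\delta(t-2h)-\delta(t)\big)\le K\,\frac{2h}{t-2h}\to0 .
$$
For $|z|\le1/2$ we have $m(E)/3\le\omega(z,E)\le3m(E)$. So, for large $t$ in our sequence, the left side
of \eqref{bal} is at least $2a$ and the right side is at most $a+1$. Also $c\rho N\ge3h$ for large $t$,
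where $N=\lfloor e^{t-h}\rfloor$. Fix such a $t$ and take $w$ from Lemma \ref{approx}. Then
$\|T^{-n}w\|\le2Be^{-3h}$ for $n\ge N$.

Apply Proposition \ref{key} with $M=M_0e^b$. By the choice of $K$ we have $L\le M^\kappa\le e^h$, and so
$NL\le e^t$. Define
$$
x=\sum_{0\le j<L}\widehat Q(j)\,T^{-Nj}w .
$$
Then $\|x-w\|\le2BL^2e^{-3h}\le2Be^{-K}$. Hence $\|x-y\|\le B(e^{-a}+2e^{-K})$, which can be made as
small as we wish.

To see that $x\in O(U,R)$, let $\|f\|\le R$ and $|\la x,f\ra|\ge3$. The polynomial
$F(z)=\sum_{0\le j<L}\la T^{Nj}w,f\ra z^j$ satisfies $\|F\|_2\le M$ by Lemma \ref{approx}(iii).
For $0\le n<L$,
$$
\big|\la T^{Nn}x,f\ra-\widehat{QF}(n)\big|
=\Big|\sum_{n<j<L}\widehat Q(j)\la T^{-N(j-n)}w,f\ra\Big|\le2BRe^{-K}\le r .
$$
For $n=0$ this gives $|F(0)|\ge2$. By Proposition \ref{key}, $\widehat{QF}(n)\in V$ for some $n<L$, and
then $\la T^{Nn}x,f\ra\in U$. Theorem \ref{main1} is proved. \qed

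\subsection{Sufficiency of (TCC)}\label{s:last}
Weak hypercyclicity implies $2$-weak hypercyclicity. So it remains to construct a weakly dense orbit
when $|g|$ is piecewise monotone and (TCC) holds.

Choose a point in each interval $[\tau_j,\tau_{j+1}]$ where $\delta(t)\log t$ is at least half of its
supremum, and keep a suitable residue class of $j$ modulo $5$. We get a sequence $(t_j)$ such that, with
$s_j=\log t_j$,
\begin{equation}\label{sparse}
s_{j+1}\ge\exp\exp\exp t_j,\qquad \sum_js_j\delta(t_j)=\infty .
\end{equation}
Each $E_t$ consists of a bounded number of arcs, each with an endpoint in a fixed finite set. We pass to
a subsequence, rotate the variable and, if necessary, replace $g$ by $\overline{g(\bar z)}$. We may then
assume that
$$
E_{t_j}\supset I_j=\{e^{i\theta}:0<\theta<\alpha_j\},\qquad \sum_js_j\alpha_j=\infty .
$$
After shortening some arcs and discarding others, we may also assume that
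$s_j^{-2}\le\alpha_j\le s_j^{-1}$ and that $t_1$ is as large as needed below.

The arcs $\gamma_j=\{e^{i\theta}\cos\theta:\alpha_j/3\le\theta\le\alpha_j/2\}$ of the circle
$|z-\frac12|=\frac12$ are disjoint and have lengths $\alpha_j/6$. Let $X_j$ be the union of the closed
discs with centres $z\in\gamma_j$ and radii $(1-|z|)/2$. On $X_j$ we have $1-|z|\asymp\alpha_j^2$, so
by \eqref{harn}
\begin{equation}\label{Xj}
1-|z|\ge cs_j^{-4},\qquad \omega(z,\T\setminus I_j)\le C/s_j,\qquad z\in X_j .
\end{equation}

\begin{lemma}\label{nets}
There are nonempty sets $Y_j\subset H^2$ with $\#Y_j\le t_j^{1/20}$, consisting of vectors
$\int_{X_j}k_z\,d\mu(z)$ with $\|\mu\|\le t_j^{1/30}$, such that every nonempty weakly open subset of
$H^2$ meets $Y_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Define $k_z^{(i)}$ by $\la f,k_z^{(i)}\ra=f^{(i)}(z)$. Fix $r\ge1$, put $\eta=1/(500r)$, and consider
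the vectors
\begin{equation}\label{jets}
\sum_{0\le i<r}\xi_ik_z^{(i)},\qquad z\in\gamma_j,\quad |\xi_i|\le t_j^\eta .
\end{equation}
Let $j$ be large in terms of $r$. By Cauchy's formula and \eqref{Xj}, these vectors have the required
form with $\|\mu\|\le t_j^{2\eta}$, and they depend on $(z,\xi)$ with Lipschitz constant at most
$t_j^{2\eta}$. Taking $(z,\xi)$ in a grid of mesh $t_j^{-3\eta}$, we obtain a $C(r)t_j^{-\eta}$-net
$Y_{j,r}$ in the set \eqref{jets}, with at most $C(r)t_j^{4\eta(2r+1)}\le t_j^{1/40}$ elements.
Put $Y_j=\{0\}\cup\bigcup_{1\le r\le r_j}Y_{j,r}$, where the integers $r_j\ge0$ tend to infinity slowly
enough for the stated bounds to hold.

Let $f_1,\dots,f_r\in H^2$ be linearly independent and let $\zeta_1,\dots,\zeta_r\in\C$. It suffices to
show that, for infinitely many $j$, some vector $y$ of the form \eqref{jets} satisfies
$\la f_k,y\ra=\zeta_k$ for all $k$. The Wronskian $W$ of $f_1,\dots,f_r$ is not identically zero, and
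$W(z)=O((1-|z|)^{-r^2})$. In the disc $|z-\frac12|<\frac12$ we have $1-|z|^2\ge|1-z|^2$, so
$(1-z)^{2r^2}W$ is bounded there. Hence $\log|W|$ is integrable over the boundary of this disc.
Since $\sum s_j\alpha_j=\infty$, for infinitely many $j$ there is $z\in\gamma_j$ with
$|W(z)|\ge t_j^{-\eta/2}$. By Cramer's rule, the system $\sum_i\bar\xi_if_k^{(i)}(z)=\zeta_k$ then has a
solution with $|\xi_i|=O(s_j^{4r^2}t_j^{\eta/2})=o(t_j^\eta)$.
\end{proof}

We now construct an orbit which comes weakly close to all points of $Y_j$. In Steps 1 and 2 the symbols
$h,t,N,l,n_i,w_i$ refer to the $j$th stage.
\medskip

{\it Step 1: the blocks.} Put $h=t_j^{1/3}$. By the pigeonhole principle there is $t\in[t_j/2,t_j]$ with
$\delta(t-2h)-\delta(t)\le Ch/t_j$. For $z\in X_j$ this gives
$3h\,\omega(z,E_{t-2h}\setminus E_t)\le Cs_j^4h^2/t_j\le1$. Since $E_t\supset I_j$, it follows from
\eqref{Xj} that \eqref{bal} holds on $X_j$ with $a=s_j$ and $b=C$. Apply Lemma \ref{approx} to each
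$y\in Y_j$, with $\rho=cs_j^{-4}$, $B\le t_j^{1/20}$ and $N=\lfloor e^{t-h}\rfloor$. We get vectors
$w(y)$ such that $\|w(y)-y\|\le t_j^{-1/2}$ and
\begin{equation}\label{wy}
\|T^{-n}w(y)\|\le e^{-2h}\quad(n\ge N),\qquad
\sum_{0\le n\le e^t}|\la T^nw(y),f\ra|^2\le Ct_j^{1/10}\|f\|^2 .
\end{equation}
Let $l=\lfloor e^{h/3}\rfloor$. The greedy algorithm gives integers $1\le n_1<\dots<n_l\le l^3$ whose
positive differences are all distinct. Note that $Nn_l\le e^t$. Let $w_1,\dots,w_l$ run periodically
through the vectors $w(y)$, $y\in Y_j$, and put
$$
z_j=\sum_{i=1}^lT^{-Nn_i}w_i .
$$
By \eqref{wy}, $\|z_j\|\le e^{-h}$.
\medskip

{\it Step 2: joining the blocks.} Let $\eps_j=\exp(-e^{2t_j})$. We construct vectors $x_j=x_j'+z_j$,
starting with $x_1'=0$, so that for $j\ge2$
\begin{equation}\label{join}
\|x_j-x_{j-1}\|\le\eps_{j-1},\qquad \sum_{0\le n\le e^t}|\la T^nx_j',f\ra|^2\le\sqrt l\,\|f\|^2
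\quad(f\in H^2).
\end{equation}
In particular, $\|x_j\|\le1$. To carry out the induction we keep track of smoothness. Let $\mathcal B$
be the Banach algebra of functions on $\T$ with finite norm
$$
\|\phi\|_{\mathcal B}=\|\phi\|_\infty+\sup_{\theta\ne0}|\theta|^{-1/2}\|\phi(e^{i\theta}\cdot)-\phi\|_2 .
$$
It contains the functions of bounded variation, so $v\in\mathcal B$ and the indicators of all the sets
$E_t$ are uniformly bounded in $\mathcal B$. Harmonic conjugation does not increase the second term of
the norm. Hence an outer function $\psi$ satisfies
$\|\psi\|_{\mathcal B}\le\exp(3\|\log|\psi|\|_{\mathcal B})$; in particular, $u\in\mathcal B$.
We include in the induction the assertion that
\begin{equation}\label{smooth}
x_j=P_+\phi_j,\qquad \|\phi_j\|_{\mathcal B}\le\exp(Ce^{t_j}).
\end{equation}
By \eqref{form}, such a representation exists for any sum of at most $e^{t_j}$ vectors $T^{-n}w$ with
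$0\le n\le e^{t_j}$, provided that each $w$ comes from Lemma \ref{approx} with
$a,b,h,\log B,1/\rho\le t_j$. The constant $C$ depends only on $g$. This covers $z_j$, and it will cover $x_j'+z_j$.

Suppose that $x_{j-1}$ has been constructed. Put $d=\lceil\eps_{j-1}^{-3}\rceil$; then $d\le s_j$ by
\eqref{sparse}. By \eqref{smooth}, the Fej\'er mean $p$ of $x_{j-1}$ of order $d$ satisfies
$$
\|p-x_{j-1}\|\le Cd^{-1/2}\|\phi_{j-1}\|_{\mathcal B}\le\eps_{j-1}/3,\qquad \|p\|\le1 .
$$
We have $p=\int_\T k_{\zeta/2}\,p(2\zeta)\,dm(\zeta)$, and the measure in this representation has norm at
most $2^d$. For $|z|=1/2$ we have $\omega(z,E_t)\ge cs_j^{-2}$. So we can apply Lemma \ref{approx} to $p$
with the same $t$, with $0$ in place of $h$, and with $a=2d$ and $b=Cs_j^3$. Call the resulting vector
$x_j'$. Then $\|x_j'-p\|\le2^{d+1}e^{-2d}\le\eps_{j-1}/3$, and the constant in (iii) is at most
$\exp(Cs_j^3)\le\sqrt l$. Since also $\|z_j\|\le\eps_{j-1}/3$, we obtain \eqref{join} and \eqref{smooth}.
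\medskip

{\it Step 3: the orbit.} Let $x=\lim x_j$. For $n\le e^{t_j}$ we have
\begin{equation}\label{tail}
\|T^n(x-x_j)\|\le2\eps_j\|T\|^{e^{t_j}}\to0,\qquad j\to\infty .
\end{equation}
Let $\|f\|\le1$. By \eqref{wy}, at the $j$th stage
$$
\la T^{Nn_i}x_j-w_i,f\ra=e_i(f)+O(e^{-h}),\qquad
e_i(f)=\la T^{Nn_i}x_j',f\ra+\sum_{k<i}\la T^{N(n_i-n_k)}w_k,f\ra .
$$
The differences $n_i-n_k$ are distinct. So the Cauchy--Schwarz inequality, \eqref{wy} and \eqref{join} give
$$
\sum_{\sqrt l\le i\le l}\frac{|e_i(f)|^2}{i}\le2+2\sum_{k<i\le l}|\la T^{N(n_i-n_k)}w_k,f\ra|^2
\le C\,\#Y_j\,t_j^{1/10}\le Ct_j^{3/20}.
$$
On the other hand, for each $y\in Y_j$ the sum of $1/i$ over those $i\in[\sqrt l,l]$ for which $w_i=w(y)$
is at least $c(\log l)/\#Y_j\ge ct_j^{1/3-1/20}$. Therefore, for any unit vectors $f_1,\dots,f_r$ and any
$y\in Y_j$, there is $i$ such that
$$
w_i=w(y),\qquad \sum_{k=1}^r|e_i(f_k)|^2\le Cr\,t_j^{-2/15}.
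$$
Together with \eqref{tail} and $\|w(y)-y\|\le t_j^{-1/2}$, this shows that
$$
\max_{y\in Y_j}\ \inf_{n\ge0}\ \max_{k\le r}|\la T^nx-y,f_k\ra|\to0,\qquad j\to\infty .
$$
By Lemma \ref{nets}, the orbit of $x$ is weakly dense. Theorem \ref{main2} is proved. \qed

\end{document}
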